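\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RP}[1]{\mathbb{R}\mathrm{P}^{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{\textbf{Short diagonals and rainbow cubes in normal
quadrangulations of projective spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Youngs, a non-bipartite quadrangulation of $\RP2$ needs
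four colours. Kaiser and Stehl\'{\i}k showed that its simplicial analogue
in $\RP d$ needs $d+2$. For the cubical analogue, the \emph{normal
quadrangulation}, Kaiser, Lo, Nakamoto, Nozaki and Ozeki obtained the lower
bound $4$, which is attained in every dimension. We prove two extensions of
Youngs' theorem to non-bipartite normal quadrangulations of $\RP d$ that do
depend on $d$. First, suppose that opposite corners of every face of odd
dimension at most $\ell$ must get different colours. Then the least possible
number of colours has order $\min\{d,\ell^2\}$. It is exactly $d+2$ for
$\ell>\pi\sqrt d$, and it is smaller for $\ell\leq\frac12\sqrt d$. The lower
bound comes from a cubical Tucker lemma with short complementary diagonals.
Second, for $2r\leq d$, every homomorphism to the projective cube $\PC(2r)$
is bijective on the vertices of some $2r$-dimensional face. This proves the
conjecture of Beaudou, Naserasr and Tardif that every homomorphism from a
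non-bipartite binary Cayley graph to a projective cube is surjective.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

All graphs in this paper are finite and loopless. A \emph{homomorphism} from
a graph $G$ to a graph $H$ is a map $V(G)\to V(H)$ taking edges to edges. A
homomorphism to the complete graph $K_k$ is a \emph{$k$-colouring}, and the
\emph{chromatic number} $\chi(G)$ is the least $k$ for which one exists. A
\emph{quadrangulation} of a closed surface is an embedded graph whose faces
are discs bounded by cycles of length four.

On the sphere such a graph is bipartite. On the projective plane it may
contain an odd cycle, and then three colours never suffice~\cite{Youngs}.

\begin{theorem}[Youngs, 1996]\label{t:youngs}
A quadrangulation of $\RP2$ has chromatic number $2$ or $4$.
\end{theorem}

There are two ways of carrying the notion to higher dimensions. The first is
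simplicial. A \emph{KS-quadrangulation} of a triangulated space is a spanning
subgraph of the $1$-skeleton that meets each maximal simplex in a complete
bipartite graph with at least one edge. For these graphs the number $4$ in
Theorem~\ref{t:youngs} becomes $d+2$~\cite{KS}.

\begin{theorem}[Kaiser and Stehl\'{\i}k, 2015]\label{t:ks}
If $G$ is a non-bipartite KS-quadrangulation of $\RP d$, $d\geq2$, then
$\chi(G)\geq d+2$.
\end{theorem}

The second way is cubical. By a \emph{cubical complex} we mean a finite
regular cell complex in which every closed cell is combinatorially a cube.
The closed cells are its \emph{faces}. We do not require two faces to meet in
a single face. Following~\cite{HNO}, a \emph{normal quadrangulation} of a
manifold is the $1$-skeleton $G$ of a cubical complex homeomorphic to it. We
regard the complex as given together with $G$, and speak of the faces of $G$.
The next two results are from~\cite{HNO} and~\cite{KLNNO}.

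\begin{theorem}[Hachimori, Nakamoto and Ozeki, 2025]\label{t:hno}
For every $d\geq2$, the non-bipartite normal quadrangulations of $\RP d$ that
arise from zonotopes have chromatic number $4$.
\end{theorem}

\begin{theorem}[Kaiser, Lo, Nakamoto, Nozaki and Ozeki, 2025]\label{t:klnno}
If $G$ is a non-bipartite normal quadrangulation of $\RP d$, $d\geq2$, then
$\chi(G)\geq4$. Moreover, in every $4$-colouring of $G$ some
$2$-dimensional face receives all four colours.
\end{theorem}

It is also shown in~\cite{KLNNO} that there is no upper bound on $\chi(G)$
when $d=3$. Enami and Matsushita~\cite{EM} give a further generalisation of
Youngs' theorem, which covers circular colourings. By Theorem~\ref{t:hno},
however, the lower bound $4$ cannot be raised in any dimension, in contrast
with Theorem~\ref{t:ks}. This suggests the following problem.

\begin{problem}\label{p:main}
Is there a version of Youngs' theorem for normal quadrangulations of $\RP d$
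that depends on $d$? In particular, how much must be added to the
requirements on a colouring before $d+2$ colours are needed?
\end{problem}

We give two answers. A \emph{diagonal of length $t$} in a cubical complex is
a pair of opposite corners of a $t$-dimensional face. Thus the diagonals of
length $1$ are the edges, and two vertices at distance $t$ in the graph of a
face form a diagonal of length $t$. For a positive odd integer $\ell$, let
$G_\ell$ be the graph obtained from a normal quadrangulation $G$ by joining
the ends of all diagonals of odd length at most $\ell$. Then $G_1=G$. For
$\ell\geq d$ every cube spans a complete bipartite graph, as every simplex
does in a KS-quadrangulation. Our main result is that much shorter diagonals
already force $d+2$ colours.

\begin{theorem}\label{t:lower}
Let $d\geq2$, let $G$ be a non-bipartite normal quadrangulation of $\RP d$,
and let $\ell$ be odd. Then
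\[
\chi(G_\ell)\geq\min\left\{d+2,\ \left\lceil \ell^2/\pi^2\right\rceil+1\right\}.
\]
In particular, $\chi(G_\ell)\geq d+2$ whenever $\ell>\pi\sqrt d$.
\end{theorem}

The first term of the minimum is exact, and the second is right up to an
absolute constant.

\begin{theorem}\label{t:upper}
For every $d\geq2$ and every odd $\ell$, there are non-bipartite normal
quadrangulations $G$ of $\RP d$, with arbitrarily large odd girth, such that
$\chi(G_\ell)\leq\min\{d+2,\,4\ell^2\}$.
\end{theorem}

So the bound of Kaiser and Stehl\'{\i}k holds for all the graphs $G_\ell$
when $\ell>\pi\sqrt d$, and fails for some of them when
$\ell\leq\frac12\sqrt d$. The usual topological lower bounds cannot give
Theorem~\ref{t:lower}: on our examples they are at most $8\ell+2$
(Remark~\ref{r:box}).

The same proof sharpens Tucker's lemma~\cite{Tucker}. A \emph{symmetric
cubulation} of $S^d$ is a cubical complex with underlying space $S^d$ whose
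faces are permuted by the antipodal map. A map $\lambda$ is \emph{odd} if
$\lambda(-x)=-\lambda(x)$. Given a labelling of the vertices by non-zero
integers, a diagonal is \emph{complementary} if its ends have labels $i$ and
$-i$ for some $i$.

\begin{theorem}\label{t:tucker}
Let $1\leq p\leq d$. Every odd labelling of the vertices of a symmetric
cubulation of $S^d$ by $\pm1,\dots,\pm p$ has a complementary diagonal of
length at most $\pi\sqrt p$.
\end{theorem}

The Borsuk--Ulam theorem, applied to the $p$-skeleton, gives length at
most~$p$. The order $\sqrt p$ is best possible (Remark~\ref{r:tucker}).

Our second answer to Problem~\ref{p:main} keeps the graph $G$ and changes the
target. Let $Q_m$ be the graph of the $m$-dimensional cube. The
\emph{projective cube} $\PC(2r)$ is obtained from $Q_{2r+1}$ by identifying
antipodal vertices. It has $4^r$ vertices, and $\PC(2)=K_4$. The boundary of
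the $(2r+1)$-cube makes it a non-bipartite normal quadrangulation of
$\RP{2r}$. Given a homomorphism on $G$, call a face \emph{rainbow} if its
vertices have distinct images.

\begin{theorem}\label{t:rainbow}
Let $G$ be a non-bipartite normal quadrangulation of $\RP d$, and let
$2\leq2r\leq d$. Every homomorphism from $G$ to $\PC(2r)$ has at least $2r+1$
rainbow faces of dimension $2r$, and is surjective on both vertices and
edges.
\end{theorem}

The case $r=1$ gives Theorem~\ref{t:klnno}, and the condition $2r\leq d$
cannot be relaxed (Remark~\ref{r:zonotope}).

A \emph{binary Cayley graph} is a Cayley graph of a group $\ZZ_2^N$.
Payan~\cite{Payan} proved that no such graph has chromatic number $3$. In
other words, every homomorphism from a non-bipartite one to $\PC(2)$ is
surjective. Beaudou, Naserasr and Tardif~\cite{BNT} conjectured the same for
all projective cubes and verified a special case. Their conjecture follows
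from Theorem~\ref{t:rainbow}.

\begin{corollary}\label{c:bnt}
For every $r\geq1$, every homomorphism from a non-bipartite binary Cayley
graph to $\PC(2r)$ is surjective.
\end{corollary}

Several of our tools come from earlier work. Hadamard matrices are the
classical source of high discrepancy~\cite{OS}, and were used to colour
Kneser-type graphs in~\cite{BCK}; we use them in the same way for
Theorem~\ref{t:upper}. Theorem~\ref{t:rainbow} rests on a parity lemma for
maps of cubes that goes back to Fan~\cite{Fan} (see also~\cite{EH}).

The closest predecessors of Theorem~\ref{t:tucker} that we know of
are~\cite{DF,HMMS}. They treat Lipschitz functions on a single hypercube by
combining a Borsuk--Ulam argument with random rounding, which costs a factor
$\sqrt{\log p}$. Instead of rounding, we build a family of Hermitian matrices
and compute its class in $K$-theory. The anticommuting signs on the edges of
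the cubes are inspired by Huang~\cite{Huang}. The tangent potentials are
borrowed from the Dirac operator proofs~\cite{WXY,Zeidler} of Gromov's band
and cube inequalities for scalar curvature~\cite{Gromov}. A related
cosine-squared profile occurs in the proof of the Koml\'os conjecture by Guo,
Fang and Lu~\cite{GFL}.

Section~\ref{sec:few} contains the construction for Theorem~\ref{t:upper}.
Theorem~\ref{t:rainbow} and Corollary~\ref{c:bnt} are proved in
Section~\ref{sec:rainbow}. In Section~\ref{sec:diagonals} we derive
Theorems~\ref{t:lower} and~\ref{t:tucker} from a common generalisation,
Theorem~\ref{t:general}.

\section{Few colours in projective normal quadrangulations}
\label{sec:few}

We first translate colourings into labellings. Let $G$ be a non-bipartite
normal quadrangulation of $\RP d$, $d\geq2$. Its complex lifts to a symmetric
cubulation $\XX$ of $S^d$. Since $H_1(S^d;\ZZ_2)=0$, every cycle in the graph
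of $\XX$ is a sum of boundaries of squares, so this connected graph is
bipartite. Call its two classes \emph{black} and \emph{white}. The antipodal
map exchanges them, as otherwise $G$ would be bipartite.

Given a map $c\colon V(G)\to\{1,\dots,k\}$, label the black lift of each
vertex $v$ by $c(v)$ and the white lift by $-c(v)$. This labelling is odd,
and all its complementary diagonals have odd length. The map $c$ is a
colouring of $G_\ell$ if and only if there is no complementary diagonal of
length at most $\ell$.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $L\geq4\ell+3$ be odd. Take a box in $\RR^{d+1}$, centred at the origin,
whose first $d$ sides have length $L$ and whose last side has length $L$ or
$L+1$, chosen so that the sum of the side lengths is odd. Divide the box into
unit cubes, and let $\XX$ be its boundary. Antipodal vertices of $\XX$ are at
odd distance at least $L$. Hence the quotient of $\XX$ by the antipodal map
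is a non-bipartite normal quadrangulation $G$ of $\RP d$ with odd girth at
least $L$.

To colour $G_\ell$, it is enough to colour the black vertices of $\XX$ so
that $x$ and $-x'$ get different colours whenever $x$ is black, $x'$ is white
and $\norm{x-x'}_1\leq\ell$. Let $x,x'$ denote such a pair.

We first use $d+2$ colours. Give a black vertex the least colour $j$ such
that its $j$th coordinate exceeds $\ell/2$, and the colour $0$ if there is
none. If $x$ and $-x'$ both had colour $j\geq1$, then $x_j-x'_j>\ell$.
Suppose that both have colour $0$. As $x$ lies on the boundary of the box,
$x_j\leq-L/2$ for some $j$, while $x'_j\geq-\ell/2$. So $x'_j-x_j>\ell$. Both
cases are impossible.

It remains to use at most $4\ell^2$ colours when $4\ell^2\leq d+2$. Let $h$
be the least power of $2$ exceeding $\ell^2$, so that $h\leq2\ell^2\leq d$.
The first $h$ coordinates of a vertex $z$ are halves of odd integers. Let
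$s(z)\in\{\pm1\}^h$ be the vector of their signs. Let $H_1,\dots,H_h$ be the
rows of a Hadamard matrix of order $h$. Since
$\sum_i\langle H_i,s(z)\rangle^2=h^2$, there are $i$ and
$\varepsilon\in\{\pm1\}$ with
\begin{equation}\label{e:hadamard}
\varepsilon\langle H_i,s(z)\rangle\geq\sqrt h>\ell.
\end{equation}
Colour each black vertex $z$ by one such pair $(i,\varepsilon)$. If $x$ and
$-x'$ had the same colour $(i,\varepsilon)$, then
$\varepsilon\langle H_i,s(x)-s(x')\rangle>2\ell$. But $s(x)$ and $s(x')$
differ in at most $\ell$ positions. So we have a colouring of $G_\ell$ with
$2h\leq4\ell^2$ colours.
\end{proof}

\begin{remark}\label{r:tucker}
Let $p\leq d$, and let $h$ be the largest power of $2$ not exceeding $p$.
Label each vertex $z$ of the above complex by $\varepsilon i$, where $i$ is
the least index for which the first inequality of~\eqref{e:hadamard} holds
with some sign $\varepsilon$. This labelling is odd, and all its
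complementary diagonals have length at least $\sqrt h>\sqrt{p/2}$. Thus
Theorem~\ref{t:tucker} is sharp up to a constant factor.
\end{remark}

\begin{remark}\label{r:box}
The topological lower bounds on $\chi(H)$ surveyed in~\cite{MZ} are at most
$\operatorname{ind}B(H)+2$, where $B(H)$ is the box complex and
$\operatorname{ind}$ is the $\ZZ_2$-index. For the above graphs,
$\operatorname{ind}B(G_\ell)\leq8\ell$. Indeed, the vertices of $B(G_\ell)$
are those of $\XX$, and each simplex has diameter at most $2\ell$ in the norm
$\norm\cdot_1$. Linear extension gives an odd map $B(G_\ell)\to\RR^{d+1}$.
Every point in its image is within distance $2\ell$ of a vertex of $\XX$, so
at most $8\ell$ of its coordinates are further than $1/4$ from a grid value.
In each coordinate, collapse the closed $1/4$-neighbourhood of every grid
value to that value, stretching the gaps linearly. We obtain an odd map into
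the union of the grid cubes of dimension at most $8\ell$ that avoid the
origin. This free $\ZZ_2$-complex has index at most $8\ell$.
\end{remark}

\section{Projective cubes and Youngs' theorem}
\label{sec:rainbow}

In this section we prove Theorem~\ref{t:rainbow}. The two lemmas below are a
form of the parity lemma of Fan~\cite{Fan,EH}; we include proofs for
completeness.

Take $V(Q_j)=\{0,1\}^j$. The \emph{direction} of an edge is the coordinate
that it changes. A \emph{monotone path} is a shortest path $x_0x_1\dots x_j$
from $\mathbf0$ to $\mathbf1$. For $0<t<j$, \emph{switching at $t$} replaces
$x_t$ by the other common neighbour of $x_{t-1}$ and $x_{t+1}$. This is an
involution without fixed points on the set of monotone paths.

Let $f\colon Q_j\to Q_m$ be a homomorphism. The \emph{word} of a path is the
sequence of directions of the edges of its image. Let $N(w)$ be the number of
monotone paths with word $w$. We say that $f$ is \emph{faithful} if it is a
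bijection onto the vertex set of a face of $Q_m$. Counting edges shows that
$f$ is then an isomorphism onto that face.

\begin{lemma}\label{l:word}
Let $w$ be a word of $j$ distinct directions. Then $N(w)$ is odd if and only
if $f$ is faithful and its image is a face with these directions.
\end{lemma}

\begin{proof}
If $f$ is an isomorphism onto such a face, then $N(w)=1$. Conversely, let
$N(w)$ be odd. Then $f(\mathbf0)$ and $f(\mathbf1)$ are opposite corners of a
face $E$ with the directions of $w$, and the word of every monotone path is a
permutation of $w$. Suppose that two such permutations $w'$ and $w''$ differ
by exchanging the letters in positions $t$ and $t+1$. The set of monotone
paths with word $w'$ or $w''$ is closed under switching at $t$, so
$N(w')\equiv N(w'')\pmod2$. Hence every permutation of $w$ is the word of
some monotone path. It follows that the image of $f$ contains all $2^j$
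vertices of $E$, and $f$ is faithful.
\end{proof}

\begin{lemma}\label{l:even}
Let $f\colon Q_{j+1}\to Q_m$ be a homomorphism that is not faithful, and let
$E$ be a $j$-dimensional face of $Q_m$. Then the number of facets of
$Q_{j+1}$ that are mapped bijectively onto $E$ is even.
\end{lemma}

\begin{proof}
Let $w=w_1\dots w_j$ list the directions of $E$. For $0\leq t\leq j$, put
\[
N_t=\sum_{a=1}^m N(w_1\dots w_t\,a\,w_{t+1}\dots w_j).
\]
For $1\leq t\leq j$, the sum $N_{t-1}+N_t$ counts, modulo $2$, the monotone
paths whose word begins with $w_1\dots w_{t-1}$, ends with
$w_{t+1}\dots w_j$, and has $w_t$ as exactly one of its two remaining
letters. The last condition says that $f(x_{t-1})$ and $f(x_{t+1})$ differ in
the coordinate $w_t$. So these paths are paired by switching at $t$, and we
conclude that $N_0\equiv N_j\pmod2$.

Each facet contains exactly one of $\mathbf0$ and $\mathbf1$. A monotone path
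of a facet extends uniquely to a monotone path of $Q_{j+1}$. By
Lemma~\ref{l:word}, applied to each facet, the number we want is congruent
modulo $2$ to
\[
[f(\mathbf0)\in E]\,N_j+[f(\mathbf1)\in E]\,N_0,
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. This is even
if the two brackets agree. If they do not, then $f(\mathbf0)$ and
$f(\mathbf1)$ differ in a coordinate outside $w$. Then only letters $a$
outside $w$ contribute to $N_0$ and $N_j$, and each contribution is even by
Lemma~\ref{l:word}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rainbow}]
Let $c\colon G\to\PC(2r)$ be a homomorphism, let $\XX$ be the double cover
from Section~\ref{sec:few}, and put $m=2r+1$. A vertex of $\PC(2r)$ is an
antipodal pair in $Q_m$, with one member of even weight and one of odd
weight. Send the black lift of $v\in V(G)$ to the even member of $c(v)$, and
the white lift to the odd member. This gives a homomorphism $f$ from the
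graph of $\XX$ to $Q_m$ that commutes with the antipodal maps. We denote both
of these maps by $\nu$.

We use cellular chains over $\ZZ_2$. For a face $F$ of $\XX$ of dimension at
most $2r$, let $\Phi(F)$ be the face $f(F)$ if $f$ is faithful on $F$, and
let $\Phi(F)=0$ otherwise. By Lemma~\ref{l:even}, $\Phi$ is a chain map from
the $2r$-skeleton of $\XX$ to the boundary complex of the $m$-cube. It
commutes with $\nu$.

Let $c_0$ be a vertex of $\XX$. The reduced homology of $S^d$ vanishes below
dimension $d$, so we can successively choose chains $c_1,\dots,c_{2r}$ with
$\partial c_j=(1+\nu)c_{j-1}$. Put $z_j=\Phi(c_j)$. Then $z_0$ is a vertex,
$\partial z_j=(1+\nu)z_{j-1}$, and $(1+\nu)z_{2r}$ is a cycle.

We claim that this cycle is non-zero. Suppose that it is zero. Since $\nu$
acts freely on the proper faces of the cube, the kernel of $1+\nu$ equals its
image. Starting with $u_{2r+1}=0$, we construct chains $u_{2r},\dots,u_0$
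such that
\[
z_j+\partial u_{j+1}=(1+\nu)u_j .
\]
The chain $u_{2r}$ exists by assumption. Given $u_j$ with $j\geq1$, we have
$(1+\nu)(z_{j-1}+\partial u_j)=\partial z_j+\partial z_j=0$, so $u_{j-1}$
exists. For $j=0$, the left-hand side has an odd number of vertices and the
right-hand side has an even number. This proves the claim.

The only non-zero $2r$-cycle in the boundary of the $m$-cube is the sum of
all its facets. Hence every facet is the faithful image of a face of $\XX$. A
facet contains no antipodal pair, so the corresponding face of $G$ is
rainbow. The $2r+1$ pairs of opposite facets give $2r+1$ distinct faces
of~$G$. Finally, the facets cover all vertices and edges of $Q_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bnt}]
A non-bipartite Cayley graph $H$ of $\ZZ_2^N$ has a closed walk of length
$2s+1$ for some $s\geq r$. Let $g_1,\dots,g_{2s+1}$ be the generators used by
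this walk; their sum is zero. The linear map $\ZZ_2^{2s+1}\to\ZZ_2^N$ sending
the $j$th basis vector to $g_j$ therefore induces a homomorphism
$\PC(2s)\to H$. By Theorem~\ref{t:rainbow} with $d=2s$, its composition with
any homomorphism $H\to\PC(2r)$ is surjective.
\end{proof}

\begin{remark}\label{r:zonotope}
Let $2r>d$, and take $2r+1$ linear hyperplanes in general position in
$\RR^{d+1}$. The complex dual to this arrangement is the boundary of a
cubical zonotope, and its antipodal quotient is a non-bipartite normal
quadrangulation $G$ of $\RP d$. The sign vectors of the regions define a
homomorphism $G\to\PC(2r)$. The normals of the hyperplanes are linearly
dependent, so some sign vector does not occur, and this homomorphism is not
surjective.
\end{remark}

\section{Short diagonals}
\label{sec:diagonals}

A real function on the vertices of a graph is \emph{$\alpha$-Lipschitz} if it
changes by at most $\alpha$ along each edge. A map between graphs is
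\emph{short} if it takes adjacent vertices to adjacent or equal vertices. We
write $J=[-\pi/2,\pi/2]$.

\begin{theorem}\label{t:general}
Let $\XX$ be a symmetric cubulation of $S^d$, let $p\geq1$, and let
$\alpha>0$ satisfy $p\alpha^2<1$. Suppose that every face $F$ is assigned a
map $\varphi^F=(\varphi^F_1,\dots,\varphi^F_p)\colon V(F)\to J^p$, and that
the following conditions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each $\varphi^F_i$ is $\alpha$-Lipschitz on the graph of $F$.
\item $\varphi^{-F}(-x)=-\varphi^F(x)$ for all $x\in V(F)$.
\item For every vertex $x$ and every chain of faces containing $x$, there are
an index $i$ and a sign $\varepsilon$ such that
$\varphi_i^F(x)=\varepsilon\pi/2$ for all faces $F$ in the chain.
\end{enumerate}
Then $p>d$.
\end{theorem}

We first derive the two results from the introduction. Suppose that two
possibly empty sets $P^+,P^-\subseteq V(F)$ are at distance at least $L>0$ in
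the graph of $F$. Put
\begin{equation}\label{e:ramp}
\operatorname{ramp}_L(P^+,P^-)(x)=\frac{\pi}{2L}
\Bigl(\min\{L,\operatorname{dist}_F(x,P^-)\}
-\min\{L,\operatorname{dist}_F(x,P^+)\}\Bigr).
\end{equation}
This function has values in $J$, is $(\pi/L)$-Lipschitz, equals $\pm\pi/2$ on
$P^\pm$, and changes sign when $P^+$ and $P^-$ are exchanged.

\begin{proof}[Proof of Theorem~\ref{t:tucker}]
Let $L=\lfloor\pi\sqrt p\rfloor+1$, and suppose that all complementary
diagonals have length at least $L$. Let
$\varphi_i^F=\operatorname{ramp}_L(P^+,P^-)$, where $P^\pm$ is the set of
vertices of $F$ with label $\pm i$. Conditions (1)--(3) hold with
$\alpha=\pi/L$, and $p\alpha^2<1$. Theorem~\ref{t:general} gives $p>d$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take a $k$-colouring of $G_\ell$ and the associated labelling of the double
cover $\XX$. All complementary diagonals have length at least $\ell+2$. Put
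$p=k-1$. For a face $F$ of positive dimension and $i\leq p$, let $P^\pm$
consist of the vertices of $F$ with label $\pm i$ together with their
neighbours in $F$. These two sets are at distance at least $\ell$, and we put
$\varphi_i^F=\operatorname{ramp}_\ell(P^+,P^-)$.

Now let $F$ be a single vertex $x$. If its label is $\pm i$ with $i\leq p$,
let $\varphi^F(x)$ have $i$th coordinate $\pm\pi/2$ and all other coordinates
$0$. If its label is $\pm k$, let all coordinates of $\varphi^F(x)$ be
$\mp\pi/2$.

Conditions (1) and (2) hold with $\alpha=\pi/\ell$. Condition (3) is clear
unless $x$ has label $\pm k$ and the chain contains a face of positive
dimension. In that case, take a neighbour of $x$ in the smallest such face.
Its label is $\mp i$ for some $i\leq p$, and so $\varphi^F_i(x)=\mp\pi/2$
throughout the chain. By Theorem~\ref{t:general}, either
$k-1\geq\ell^2/\pi^2$ or $k-1>d$.
\end{proof}

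The rest of the section proves Theorem~\ref{t:general}. We begin by replacing
$\XX$ with a grid, in which the directions of the edges are defined globally.
Let $Y_R$ be the boundary of $[-R,R]^{d+1}$, divided into unit cubes.

\begin{lemma}\label{l:grid}
Let $\XX$ be a symmetric cubulation of $S^d$. For some $R$, there are an odd
map $f\colon V(Y_R)\to V(\XX)$ and an odd inclusion-preserving map $g$ from
the faces of $Y_R$ to the faces of $\XX$ with the following property: for
every face $T$, the restriction of $f$ is a short map from the graph of $T$
to the graph of $g(T)$.
\end{lemma}

\begin{proof}
Project $Y_{R_0}$ radially onto $S^d$, and take a symmetric barycentric
subdivision of $\XX$. If $R_0$ is large, then for each vertex $v$ of
$Y_{R_0}$, the union of the faces containing $v$ lies in the open star of the
barycentre of some face $F_v$ of $\XX$. We may choose $F_{-v}=-F_v$. For a
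face $T$ of $Y_{R_0}$, the open stars belonging to the vertices of $T$ have a
common point, so the faces $F_v$, $v\in V(T)$, form a chain. Let $g_0(T)$ be
the largest of them. The map $g_0$ is odd and preserves inclusion.

Write $T[L]$ for the grid obtained from $T$ by dividing each edge into $L$
parts. We prove by induction on $j$ that, for some $L$, there is an odd map
$f$ on the vertices of the subdivided $j$-skeleton of $Y_{R_0}$ that is short
from $T[L]$ to the graph of $g_0(T)$ whenever $\dim T\leq j$. For $j=0$,
choose $f(v)\in V(g_0(v))$ symmetrically.

Suppose that $f$ and $L$ are given for some $j<d$. Put $L'=L+2d$ and
\[
\kappa(t)=\min\{\max\{t-d,0\},L\}\qquad(0\leq t\leq L').
\]
Applying $\kappa$ to each coordinate defines short maps $T[L']\to T[L]$.
These agree on common faces and commute with the antipodal map, since
$\kappa(L'-t)=L-\kappa(t)$. On the $j$-skeleton, put $f'=f\circ\kappa$.

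From each antipodal pair of $(j+1)$-dimensional faces choose one, say $T$.
Identify the vertex set of $T[L']$ with $\{0,\dots,L'\}^{j+1}$, and that of
$g_0(T)$ with $\{0,1\}^e$, where $e\leq d$. Let $\rho_t$ replace the first
$\min\{t,e\}$ coordinates of a point of $\{0,1\}^e$ by zeros. For a vertex
$q$ of $T[L']$, let $\delta(q)$ be the minimum of $d$ and the distance from
$q$ to the boundary of $T[L']$. If $\delta(q)<d$, then $\kappa(q)$ is on the
boundary of $T[L]$, and we put
\[
f'(q)=\rho_{\delta(q)}\bigl(f(\kappa(q))\bigr).
\]
If $\delta(q)=d$, put $f'(q)=\mathbf0$. On the boundary this agrees with the
previous definition.

Let $q$ and $q'$ be adjacent. If $\kappa(q)=\kappa(q')$, then $f'(q)$ and
$f'(q')$ differ in at most one coordinate, because
$|\delta(q)-\delta(q')|\leq1$ and $\rho_d\equiv\mathbf0$. Otherwise, the
coordinate in which $q$ and $q'$ differ lies in $[d,L+d]$ for both, and so
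$\delta(q)=\delta(q')$. If this value is $d$, both images are $\mathbf0$. If
it is smaller, then $\kappa(q)$ and $\kappa(q')$ are adjacent in a common
facet of $T[L]$, and we use the fact that $f$ and $\rho_{\delta(q)}$ are
short. Thus $f'$ is short on $T[L']$. Extending it to $-T$ by symmetry
completes the induction.

For $j=d$, the subdivided complex is isomorphic to $Y_R$ with $R=R_0L$.
Define $g$ on a face of $Y_R$ as the value of $g_0$ on the smallest face of
$Y_{R_0}$ containing it.
\end{proof}

The next lemma is where the evenness of cycles in a grid is used. Functions
on vertices act as multiplication operators, $[X,Z]=XZ-ZX$, and $\norm\cdot$
is the operator norm.

\begin{lemma}\label{l:commutator}
Let $\Lambda$ be the vertex set of a connected bipartite graph, and let $S$
be a finite-dimensional Hilbert space. Let $M$ be an operator on
$\CC^\Lambda\otimes S$ whose block $M_{xx'}$ is zero unless $x$ and $x'$ are
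adjacent. If $u\colon\Lambda\to(-\pi/2,\pi/2)$ is $\alpha$-Lipschitz, then
\[
[\tan u,M]=(\sec u)\,B\,(\sec u)
\]
for an operator $B$ with $\norm B\leq\alpha\norm M$.
\end{lemma}

\begin{proof}
We first show that $\norm{[v,M]}\leq\norm M$ for every $1$-Lipschitz function
$v\colon\Lambda\to\RR$. We may assume that $v(x_0)=0$ for a fixed vertex
$x_0$. These functions form a polytope, so by convexity we may take $v$ to be
an extreme point. The edges along which $v$ changes by exactly $1$ then form
a connected spanning subgraph, since otherwise we could shift $v$ slightly in
either direction on a component not containing $x_0$. Hence $v$ is even on
one class of the bipartition and odd on the other, and it changes by exactly
$1$ along every edge. For adjacent $x,x'$ we get
$\ii^{\,v(x)-v(x')}=\ii\,(v(x)-v(x'))$, where $\ii=\sqrt{-1}$. Thus
$\ii\,[v,M]=\ii^{\,v}M\,\ii^{-v}$, which has the same norm as $M$.

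By scaling, $\norm{[u,M]}\leq\alpha\norm M$. Since
$\tan a-\tan b=\sec a\,\sin(a-b)\sec b$, the stated identity holds with
$B_{xx'}=\sin(u(x)-u(x'))M_{xx'}$. Finally, the formula
$\sin a=\frac12\int_{-1}^1ae^{\ii ta}\,dt$ gives
\[
B=\frac12\int_{-1}^1e^{\ii tu}\,[u,M]\,e^{-\ii tu}\,dt,
\]
so $\norm B\leq\norm{[u,M]}$.
\end{proof}

We need three standard facts about the complex $K$-theory $K(\cdot)$ of
compact spaces. Let $q\geq1$.
\begin{enumerate}[label=(K\arabic*)]
\item There are pairwise anticommuting Hermitian involutions
$\sigma_1,\dots,\sigma_{2q+1}$ on $S=\CC^{2^q}$. As $m$ ranges over the unit
sphere $S^{2q}\subset\RR^{2q+1}$, the $(\pm1)$-eigenspaces of
$\sum_jm_j\sigma_j$ form vector bundles $\beta_\pm$ of rank $2^{q-1}$. The
class $b=[\beta_+]-2^{q-1}$ generates
$\widetilde K(S^{2q})\cong\ZZ$~\cite{ABS}.
\item For a compact space $P$, every element of $K(P\times S^{2q})$ can be
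written uniquely as $\xi_0+\xi_1b$, with $\xi_0,\xi_1$ pulled back from
$K(P)$. This is Bott periodicity~\cite{Atiyah}.
\item Let $\eta$ be the complexified tautological line bundle over
$\RP{2q}$. Then $1-[\eta]$ has order $2^q$ in
$K(\RP{2q})$~\cite[Theorem~7.3]{Adams}.
\end{enumerate}

\begin{proposition}\label{p:family}
Let $n>p\geq1$ and $R\geq1$ be integers, and let $\alpha_1,\dots,\alpha_p>0$
satisfy $\sum_i\alpha_i^2<1$. Let $\Lambda$ be the grid graph on
$\{-R,\dots,R\}^n$, and let $Y$ be the boundary of $[-R,R]^n$. There is no
family of maps $\varphi^y\colon\Lambda\to J^p$, depending continuously on
$y\in Y$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each $\varphi_i^y$ is $\alpha_i$-Lipschitz;
\item $\varphi^{-y}(-x)=-\varphi^y(x)$;
\item if $\norm{x-y}_\infty<3/4$, then $|\varphi_i^y(x)|=\pi/2$ for some $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a family exists. Appending zero coordinates, with small
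constants $\alpha_i$, we may assume that $p=n-1$. If $n$ is even, we increase
both $n$ and $p$ by one. For $(y,t)$ on the boundary of $[-R,R]^{n+1}$, put
\[
\varphi^{(y,t)}(x,x_{n+1})=
\left(\frac{\norm y_\infty}{R}\,\varphi^{Ry/\norm y_\infty}(x),\
\frac{\pi t}{2R}\right),
\]
where the first entry is $0$ if $y=0$. The last coordinate does not depend on
the vertex, so its constant can be taken as small as we like. Condition (c)
is preserved because $\norm y_\infty=R$ or $|t|=R$. So we may assume that
$p=2q$ and $n=2q+1$. Put $a=\sum_i\alpha_i^2$.

\medskip\noindent\emph{Step 1: the operators.}
For $t\in[-R,R]$, let $\psi_t$ be the unit vector in $\CC^{\{-R,\dots,R\}}$
that is a positive multiple of the function $z\mapsto\max\{2/3-|z-t|,0\}$.
Its support is one integer or two consecutive integers. Let $\HH=\CC^\Lambda$,
viewed as a tensor product of $n$ such spaces. For $y\in Y$, let $\Pi_j$ be
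the orthogonal projection onto $\psi_{y_j}$ in the $j$th factor, and let
$C_j$ be multiplication by
\[
C_j(x)=12\max\{|x_j-y_j|-2/3,\,0\}.
\]
Then $C_j\Pi_j=\Pi_jC_j=0$, and $C_j(x)\geq1$ if $|x_j-y_j|\geq3/4$.

For $m\in\RR^n$, with Euclidean norm $|m|$, define
\[
A_j=m_j\Pi_j+(|m_j|+C_j)(1-\Pi_j),\qquad A=\sum_{j=1}^nA_j\otimes\sigma_j,
\]
where the $\sigma_j$ are as in (K1). The $A_j$ are commuting Hermitian
operators with $A_j^2=(|m_j|+C_j)^2$. Therefore
\begin{equation}\label{e:Asquare}
A^2=\sum_jA_j^2\geq|m|^2+|C|^2,\qquad\text{where }|C|^2=\sum_jC_j^2 .
\end{equation}

Let $M$ be the part of $A$ formed by the blocks $A_{xx'}$ with $x\neq x'$. As
$A_j=|m_j|+C_j+(m_j-|m_j|)\Pi_j$, we have $M=\sum_jb_jX_j\otimes\sigma_j$.
Here $X_j$ acts on the $j$th factor, exchanging the two points in the support
of $\psi_{y_j}$ and annihilating all others; it is zero if the support is a
single point. The off-diagonal entries of $\Pi_j$ are at most $1/2$, so the
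real numbers $b_j$ satisfy $|b_j|\leq|m_j|$. Thus $M$ is a Hermitian operator
supported on the edges of $\Lambda$, and $M^2=\sum_jb_j^2X_j^2$. In
particular,
\begin{equation}\label{e:Mnorm}
\norm M\leq|m| .
\end{equation}

Write $\omega=\sigma_n$. For $0\leq s<1$, put
$W_i=\alpha_i\tan(s\varphi_i^y)$, and define a Hermitian operator on
$(\HH\otimes S)\otimes S$ by
\[
D(y,m,s)=A\otimes\omega+\sum_{i=1}^pW_i\otimes\sigma_i .
\]
It depends continuously on $(y,m,s)$. Let $\tau$ be the reflection of $\HH$
induced by $x\mapsto-x$, and let $U=\tau\otimes1\otimes\omega$. Conjugation
by $\tau$ turns $A_j$ at $y$ into $A_j$ at $-y$. By (b), it turns $W_i$ at
$y$ into $-W_i$ at $-y$. Since $\omega$ anticommutes with
$\sigma_1,\dots,\sigma_p$, we have
\begin{equation}\label{e:symmetry}
UD(y,m,s)U=D(-y,m,s).
\end{equation}

\medskip\noindent\emph{Step 2: invertibility.}
Put $|W|^2=\sum_iW_i^2$. The anticommutation relations give
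\[
D^2=A^2+|W|^2+\sum_{i=1}^p[A,W_i]\otimes\omega\sigma_i .
\]
Now $[A,W_i]=[M,W_i]$, and $\omega\sigma_i$ is unitary. Apply
Lemma~\ref{l:commutator} to $u=s\varphi_i^y$. Together with~\eqref{e:Mnorm},
it shows that every vector $v$ satisfies
\[
\bigl|\langle v,([A,W_i]\otimes\omega\sigma_i)v\rangle\bigr|
\leq\alpha_i^2|m|\,\norm{(\sec u)v}^2
=|m|\,\langle v,(\alpha_i^2+W_i^2)v\rangle .
\]
Summing over $i$ and using~\eqref{e:Asquare}, we obtain
\begin{equation}\label{e:key}
D^2\geq|m|(|m|-a)+(1-|m|)\,|W|^2+|C|^2 .
\end{equation}
The right-hand side is multiplication by a function on $\Lambda$.

If $|m|=1$, this function is at least $1-a>0$, so $D$ is invertible for every
$s$. Next fix $s_0<1$ with $\alpha_i\tan(s_0\pi/2)\geq1$ for all $i$. For
$s=s_0$, condition (c) shows that $|W|^2\geq1$ or $|C|^2\geq1$ at every
vertex. So for $|m|\leq1$ the function in~\eqref{e:key} is at least
\[
|m|(|m|-a)+1-|m|=(1-|m|)^2+(1-a)|m|>0 .
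\]
Hence $D(y,m,s_0)$ is invertible whenever $|m|\leq1$.

\medskip\noindent\emph{Step 3: the obstruction.}
Consider a continuous family of invertible Hermitian operators, indexed by
$(y,m)\in Y\times S^{2q}$, with the symmetry~\eqref{e:symmetry}. Its positive
spectral subspaces form a vector bundle. Using $U$ to identify the fibres
over $(y,m)$ and $(-y,m)$, we get a bundle over $P\times S^{2q}$, where
$P=Y/\{\pm1\}\cong\RP{2q}$. Call the coefficient $\xi_1\in K(P)$ of this
bundle in (K2) the \emph{class} of the family. The class is additive under
direct sums, and it is unchanged by homotopies through such families. It is
zero if the family does not depend on $m$.

We compute the class of $D(y,m,0)=A\otimes\omega$ in two ways. First,
increase $s$ from $0$ to $s_0$, and then replace $m$ by $tm$, with $t$
decreasing from $1$ to $0$. By Step~2, the operators remain invertible. The
final family does not depend on $m$, so the class is zero.

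Second, let $\Psi_y=\psi_{y_1}\otimes\dots\otimes\psi_{y_n}$, so that
$\tau\Psi_y=\Psi_{-y}$. The operators $A_j$ and $\Pi_j$ preserve the
decomposition $\HH=\CC\Psi_y\oplus\Psi_y^\perp$, and we treat the two
summands separately.

On $\Psi_y^\perp$ we have $\sum_j(1-\Pi_j)\geq1$. Replace each $A_j$ by
$A_j+t(1-\Pi_j)$, where $0\leq t\leq1$. On this summand, the square of the
resulting operator is
\[
\sum_j\bigl(A_j+t(1-\Pi_j)\bigr)^2\geq|m|^2+t^2\sum_j(1-\Pi_j)\geq|m|^2+t^2 .
\]
So we can first raise $t$ to $1$ and then shrink $m$ to $0$, keeping the
operators invertible and symmetric. This summand has class zero.

On $\CC\Psi_y$, the operator $A_j$ is multiplication by $m_j$, and our family
is $\bigl(\sum_jm_j\sigma_j\bigr)\otimes\omega$. Let $S^\pm$ be the
$(\pm1)$-eigenspaces of $\omega$, each of dimension $2^{q-1}$. The positive
subspace is $(\beta_+\otimes S^+)\oplus(\beta_-\otimes S^-)$. With respect to
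the unit vectors $\Psi_y$, the map $U$ acts as $1$ on the first part and as
$-1$ on the second. The bundle over $P\times S^{2q}$ therefore represents
\[
2^{q-1}\bigl([\beta_+]+[\eta][\beta_-]\bigr).
\]
As $[\beta_\pm]=2^{q-1}\pm b$, the class of this summand is
$2^{q-1}(1-[\eta])$. By (K3) it is non-zero, which contradicts the first
computation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Take $R$, $f$ and $g$ from Lemma~\ref{l:grid}, and put $n=d+1$. The maps
$\varphi^T=\varphi^{g(T)}\circ f$ on the faces $T$ of $Y_R$ satisfy
conditions (1)--(3). Extend each $\varphi^T$ to the whole grid
$\Lambda=\{-R,\dots,R\}^n$ by composing it with the nearest-point retraction
onto $T$. These retractions are short and compatible with the antipodal map,
so (1) and (2) hold for the extensions.

For a point $y$ of $Y_R$ and $3/4\leq t\leq1$, the integer points $x$ with
$\norm{x-y}_\infty<t$ form the vertex set of a face $T(y,t)$ of $Y_R$. Define
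\[
\varphi^y=4\int_{3/4}^1\varphi^{T(y,t)}\,dt .
\]
The face $T(y,t)$ is locally constant in $y$ unless $t$ is one of the
finitely many numbers $|z-y_j|$ with $z\in\ZZ$, $|z|\leq R+1$. Hence
$\varphi^y$ depends continuously on $y$. Conditions (a) and (b) of
Proposition~\ref{p:family} hold, with $\alpha_i=\alpha$, by averaging. If
$\norm{x-y}_\infty<3/4$, then the faces $T(y,t)$ form a chain of faces
containing $x$, and (3) gives condition (c). Since $p\alpha^2<1$,
Proposition~\ref{p:family} shows that $p\geq n=d+1$.
\end{proof}

\end{document}
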